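# The optimal rate of transport at the Anderson metal–insulator transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random Schrödinger operator in dimension $d$, not necessarily ergodic, that satisfies a Wegner estimate with Hölder exponent $s$. At any energy where the multiscale analysis cannot be started, we show that the time-averaged $p$-th moment of the position grows at least like $T^{s(p-d)/d-o(1)}$. The transport exponent is therefore either $0$ or at least $s/d$. This doubles the bound $s/(2d)$ of Germinet–Klein and Rojas-Molina. For every $d$ and $s$ we construct a lattice model whose moments grow exactly at the new rate for all $p\ge d$. For random Landau Hamiltonians, the known lower bound $T^{p/4-6}$ becomes $T^{p/2-1-o(1)}$.

## 1. Setting and results

### 1.1 Setting

We treat two classes of random operators $H=H_\omega$. Ergodicity is never assumed.

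**Continuum.** On $L^2(\mathbb R^d)$, $H=D^*D+V^++V^-$ is a form sum. Here $D=-i\nabla-\mathbf A$ with $\mathbf A\in L^2_{\rm loc}$, $0\le V^+\in L^1_{\rm loc}$, and
$$|\langle\psi,V^-\psi\rangle|\le\Theta_1\|\nabla\psi\|^2+\Theta_2\|\psi\|^2$$
with nonrandom constants $\Theta_1<1$ and $\Theta_2$. This is assumption (R) of [RM].

**Lattice.** On $\ell^2(\mathbb Z^d;\mathbb C^m)$, $H=H_0+V$. Here $H_0$ is nonrandom, bounded, self-adjoint and of finite range, and $V$ is multiplication by Hermitian matrices.

Distances $|y-x|$ are taken in the sup norm. Let $\chi_{x,L}$ be the indicator of $\Lambda_L(x)=\{|y-x|<L/2\}$, and put $\chi_u=\chi_{u,1}$. Centres lie in $\mathbb Z^d$. Scales $L$ run over a fixed progression $L_*\mathbb N$, usually $6\mathbb N$.

Let $\Gamma_{x,L}$ be the indicator of the boundary belt. In the continuum this belt is $\overline\Lambda_{L-1}(x)\setminus\Lambda_{L-3}(x)$. On the lattice it consists of the sites of $\Lambda_L(x)$ within hopping range of the complement.

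Of the self-adjoint finite-volume operators $H_{x,L}$ we use only that, for large $L$,
$$\psi\in\mathcal D(H),\ \ \operatorname{supp}\psi\subset\{|y-x|\le 2L/5\}\quad\Longrightarrow\quad\psi\in\mathcal D(H_{x,L}),\ \ H_{x,L}\psi=H\psi. \tag{1}$$
This covers Dirichlet and (magnetic) periodic boundary conditions, and lattice compressions.

A box is *$(\theta,E)$-suitable* if $E\notin\sigma(H_{x,L})$ and $\|\Gamma_{x,L}(H_{x,L}-E)^{-1}\chi_{x,L/3}\|\le L^{-\theta}$. We consider two conditions at an energy $E$, where $0<s\le1$.

**(W)** For large $L$ and small $\eta$, $\ \sup_x\mathbb P\{\operatorname{dist}(E,\sigma(H_{x,L}))<\eta\}\le Q\eta^sL^d$.

**(S)** For every $\theta>0$, $\ \limsup_{L\to\infty}\inf_x\mathbb P\{\Lambda_L(x)\text{ is }(\theta,E)\text{-suitable}\}=1$.

The hypotheses of [RM] are (R), independence at a distance, and a uniform Wegner estimate on an open interval $\mathcal J$. The last of these implies (W) at each $E\in\mathcal J$. Under these hypotheses, (S) at $E\in\mathcal J$ starts the bootstrap multiscale analysis, that is, $E\in\Sigma_{\rm MSA}$. Strong Hilbert–Schmidt dynamical localization near $E$ then follows ([GK1]; [RM, Theorem 2.1]). We use this result only to translate (S) into localization.

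For real $\mathcal X\in C_c^\infty(\mathbb R)$, with $\|\cdot\|_2$ the Hilbert–Schmidt norm, put
$$\mathcal M_u(p,\mathcal X,T)=\frac2T\int_0^\infty e^{-2t/T}\big\|\langle X-u\rangle^{p/2}e^{-itH}\mathcal X(H)\chi_u\big\|_2^2\,dt .$$
The local transport exponents are
$$\beta(p,E)=\inf_{I\ni E}\ \sup_{0\le\mathcal X\in C_c^\infty(I)}\ \liminf_{T\to\infty}\frac{\log_+\sup_u\mathbb E\,\mathcal M_u(p,\mathcal X,T)}{p\log T},\qquad \beta(E)=\sup_{p>0}\beta(p,E),$$
where $I$ runs over open intervals. For $\alpha\ge0$, the annealed and quenched slow transport conditions are
$$\liminf_{T\to\infty}T^{-\alpha}\sup_u\mathbb E\,\mathcal M_u(p,\mathcal X,T)<\infty, \tag{A}$$
$$\liminf_{T\to\infty}T^{\kappa}\sup_u\mathbb P\{\mathcal M_u(p,\mathcal X,T)>T^\alpha\}=0. \tag{Q}$$

### 1.2 Previous results

The following results take $\mathcal X\equiv1$ near $E$.

- Germinet and Klein [GK2] treated ergodic operators with $s=1$. They proved that (A) with $p>2\alpha d+11d$ implies $E\in\Sigma_{\rm MSA}$. Hence $\beta(E)=0$ or $\beta(E)\ge1/(2d)$.
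- Rojas-Molina [RM, Theorems 2.2 and 2.3] removed ergodicity. She required (A) with $p>2\alpha d/s+12d/s$, or (Q) with $p>2\alpha d/s+15d/s$. Her statement has $\kappa=s/d$ and her proof uses $\kappa=s/2$; these agree when $d=2$.
- Germinet, Klein and Schenker [GKS] treated random Landau Hamiltonians with disjoint bands. In each band they found an energy with $\beta\ge1/4$ and moments at least $cT^{p/4-6}$.
- In 2026, Panati, Rojas-Molina and Rossi [PRR] obtained the lower bound $T^{sp/4-3s-6-\varepsilon}$ at delocalized energies of disordered two-dimensional Chern insulators.

To my knowledge, $s/(2d)$ has remained the best general bound. Guarneri's argument [Gu] gives $s/d$ when the spectral measures themselves are $s$-Hölder continuous. A Wegner estimate controls only their averages, and is compatible with pure point spectrum.

### 1.3 New results

**Theorem 1.** Suppose that (W) holds at $E$ and (S) fails at $E$. Let $\mathcal X(E)\ne0$, $p>0$ and $0<\kappa\le s$. There are $c,C>0$ such that, for all large $T$,
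$$\sup_u\mathbb E\,\mathcal M_u(p,\mathcal X,T)\ \ge\ T^{s(p-d)/d}\,e^{-C\sqrt{\log T}}, \tag{2}$$
$$\sup_u\mathbb P\Big\{\mathcal M_u(p,\mathcal X,T)\ge T^{\kappa(p-d)/d}\,e^{-C\sqrt{\log T}}\Big\}\ \ge\ cT^{-\kappa}. \tag{3}$$

Taking the contrapositive gives the improved characterization of the transition.

**Corollary 2.** Assume (W) at $E$ and $\mathcal X(E)\neq0$. Then (S) holds at $E$ in each of the following cases:

1. (A) holds with $p>\alpha d/s+d$;
2. (Q) holds with $0<\kappa\le s$ and $p>\alpha d/\kappa+d$.

Under the hypotheses of [RM], every $E\in\mathcal J\setminus\Sigma_{\rm MSA}$ satisfies
$$\beta(p,E)\ge\frac sd-\frac sp,\qquad \beta(E)\ge\frac sd .$$

For $\kappa=s/2$, case 2 replaces the constant $15d/s$ of [RM] by $d$. It also allows arbitrarily small $\kappa$.

The multiscale analysis applies to the models of [GKS] and [PRR], so (S) fails at their delocalized energies. For the Landau Hamiltonians of [GKS], where $d=2$ and $s=1$, we obtain
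$$\mathbb E\,\mathcal M_0(p,\mathcal X,T)\ge T^{p/2-1-o(1)},\qquad \beta(E)\ge\tfrac12 .$$
So the transport exponent is at least the diffusive one, and moments grow polynomially for $p>2$ rather than $p>22$. For the Chern insulators of [PRR] the bound becomes $T^{sp/2-s-o(1)}$.

The exponent in (2) cannot be improved.

**Theorem 3.** For every $d\ge1$ and $0<s\le1$ there is an operator $H_0+V_\omega$ on $\ell^2(\mathbb Z^d;\mathbb C^3)$, with nearest-neighbour $H_0$ and i.i.d. matrices $V_\omega(x)$, such that:

1. $\mathbb E\operatorname{tr}\mathbf 1_{(E-\eta,E+\eta)}(H_{x,L})\le Q\eta^sL^d$ for all $|E|\le1$, $\eta>0$, $x\in\mathbb Z^d$ and $L\in2\mathbb N$;
2. (S) fails at $E=0$;
3. $\sup_u\mathbb E\,\mathcal M_u(p,\mathcal X,T)\le T^{s(p-d)_+/d+o(1)}$ for all $p>0$ and all $\mathcal X$.

By Theorem 1, item 3 is an equality when $p\ge d$ and $\mathcal X(0)\ne0$. In particular $\beta(0)=s/d$. Also, for $\alpha>0$, condition (A) does not imply (S) when $p<\alpha d/s+d$.

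The example is a lattice operator, and I do not claim optimality within the scalar continuum class. The borderline case $p=\alpha d/s+d$ is left open.

### 1.4 Method

By (W), a box of side $L$ typically has no eigenvalue within $1/\tau$ of $E$, where $\tau\approx L^{d/s}$. Thouless's heuristic [Th] says that localization should follow if a particle cannot cross the box in time $\tau$. We prove a deterministic version of this.

The earlier proofs pass from $E+i\eta$ to $E$ with one resolvent identity. This requires $\eta\tau^2\ll1$ and costs the factor 2. We iterate instead, and need only $\eta\tau\lesssim1$.

The optimal additive constant comes from a self-improving Combes–Thomas estimate, Proposition 8. It turns a first-order commutator bound into exponential decay, with a subpolynomial loss in the length scale.

## 2. A deterministic criterion

Fix one operator $H$, an energy $E$, and $\mathcal X$ with $\mathcal X(E)\ne0$. In this section, constants depend only on $d$, $E$, $\mathcal X$, the threshold in (1), and $\Theta_1,\Theta_2$ or $H_0$. Put $K_t=e^{-itH}\mathcal X(H)$ and
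$$\mathcal N_{x,L}(r,T)=\frac2T\int_0^\infty e^{-2t/T}N(t)\,dt,\qquad N(t)=\sum_{|u-x|\le L}\big\|\mathbf 1_{\{|y-u|>r\}}K_t\chi_u\big\|_2^2 .$$

**Theorem 4.** There is $\tau_0$ with the following property. Let $\tau\ge\tau_0$, $\Omega=e^{20\sqrt{\log\tau}}$, $L\ge\Omega$ and $T\ge4\tau$. If
$$\operatorname{dist}(E,\sigma(H_{x,L}))\ge2/\tau\qquad\text{and}\qquad\mathcal N_{x,L}(L/\Omega,T)\le\Omega^{-2},$$
then
$$\|\Gamma_{x,L}(H_{x,L}-E)^{-1}\chi_{x,L/3}\|\le\exp\big(-e^{\sqrt{\log\tau}}\big).$$

Write $\rho(y)=|y-x|$, $P=\chi_{x,L}$, $R(z)=(H-z)^{-1}$ and
$$F_\eta=-i\eta R(E+i\eta)=\eta\int_0^\infty e^{-\eta t}e^{-it(H-E)}\,dt. \tag{4}$$
Note that $\|F_\eta\|\le1$.

### 2.1 Standard estimates

Part (a) of the next lemma is the Combes–Thomas estimate [CT].

**Lemma 5.** Let $g$ be a bounded real function.

(a) There is $c_0>0$ such that $\|e^gR(E+i)e^{-g}\|\le2$ whenever $g$ is $c_0$-Lipschitz.

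(b) Let $g$ be 1-Lipschitz. Then $\|[g,F_\eta]\|\le C/\eta$ for $0<\eta\le1$. If $\mathcal Y\in C^\infty(\mathbb R)$ equals $1/(\lambda-E)$ for large $|\lambda|$, then $\|[g,\mathcal Y(H)]\|\le C_{\mathcal Y}$.

(c) For large $L$ there is a cutoff $0\le\varphi\le1$ with $\varphi=1$ on $\{\rho\le L/3\}$ and $\varphi=0$ on $\{\rho\ge2L/5\}$. It preserves $\mathcal D(H)$, and for $\psi\in\mathcal D(H)$,
$$\|[H,\varphi]\psi\|\le C\big(\|\mathbf 1_{\{\rho\ge L/4\}}\psi\|+\|\mathbf 1_{\{\rho\ge L/4\}}H\psi\|\big).$$

*Proof.* On the lattice, (a) follows from $\|e^gH_0e^{-g}-H_0\|\le1/2$ for small $c_0$, and (c) is immediate.

In the continuum, bounded Lipschitz functions preserve the form domain. By the diamagnetic inequality, the form of $H$ satisfies
$$\mathfrak h[\psi]\ge(1-\Theta_1)\|D\psi\|^2-\Theta_2\|\psi\|^2. \tag{5}$$

For (a), let $\psi=e^gR(E+i)e^{-g}f$. Pairing the equation for $e^{-g}\psi$ with $e^g\psi$ gives
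$$\mathfrak h[\psi]-\|\psi\nabla g\|^2-(E+i)\|\psi\|^2+2i\operatorname{Re}\langle D\psi,\psi\nabla g\rangle=\langle\psi,f\rangle .$$
Suppose that $c_0\le1$ and $\|\psi\|>2\|f\|$. The real part and (5) give $\|D\psi\|\le C\|\psi\|$. The imaginary part then gives $1\le\frac12+2Cc_0$, which is false for small $c_0$.

For (c), take $\varphi$ smooth, with first and second derivatives bounded uniformly in $L$. Then $[H,\varphi]\psi=-2i\nabla\varphi\cdot D\psi-(\Delta\varphi)\psi$. Let $\zeta=\min\{1,(\rho-L/4)_+\}$, which equals 1 near the support of $\nabla\varphi$. The claim follows from (5) and the identity
$$\mathfrak h[\zeta\psi]=\operatorname{Re}\langle\zeta^2\psi,H\psi\rangle+\|\psi\nabla\zeta\|^2.$$

The proof of (b) is the same in both classes. Put $R_0=R(E+i)$. By (a), the entire function $w\mapsto e^{wg}R_0e^{-wg}$ is bounded by 2 on $|w|\le c_0$. Cauchy's estimate gives $\|[g,R_0]\|\le2/c_0$. The resolvent identity gives
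$$[g,R(E+i\eta)]=S[g,R_0]S,\qquad S=1-i(1-\eta)R(E+i\eta),\qquad\|S\|\le1/\eta .$$
This proves the first bound.

The Cayley transform $U=1+2iR_0$ is unitary, so $\|[g,U^j]\|\le C|j|$ for $j\in\mathbb Z$. Since $\mathcal Y$ is smooth at infinity, $\mathcal Y(H)$ is a smooth function of $U$. Summing its Fourier series proves the second bound. ∎

### 2.2 One time controls all shorter times

**Lemma 6.** For $1\le r\le L$ and $4/T\le\eta\le1$,
$$\|[\rho,PF_\eta P]\|\le C\big(r+L\,\mathcal N_{x,L}(r,T)^{1/2}\big).$$

*Proof.* We may normalize $\mathcal X(E)=1$. Let $g=\min(\rho,L/2)$, so that $[\rho,PF_\eta P]=P[g,F_\eta]P$. Set $b(t)=\|[g,K_tP]\|$.

Split $K_tP=K'+K''$, where
$$K''=\sum_u\mathbf 1_{\{|y-u|>r\}}K_t\chi_uP.$$
Then $\|K''\|\le\|K''\|_2\le N(t)^{1/2}$, and so $\|[g,K'']\|\le LN(t)^{1/2}$.

The operator $K'$ has norm at most $\|\mathcal X\|_\infty+N(t)^{1/2}$, and it moves supports by at most $r+\frac12$. Let $S_j$ be the indicator of $\{2rj\le g<2r(j+1)\}$ and put $\tilde g=\sum_j2rjS_j$. Since $S_iK'S_j=0$ for $|i-j|\ge2$,
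$$[\tilde g,K']=2r\sum_j(S_{j+1}K'S_j-S_{j-1}K'S_j).$$
By orthogonality this has norm at most $4r\|K'\|$. As $\|g-\tilde g\|\le2r$, we get $\|[g,K']\|\le8r\|K'\|$. Hence $b(t)\le C(r+LN(t)^{1/2})$, and Jensen's inequality gives
$$\bar b:=\frac2T\int_0^\infty e^{-2t/T}b(t)\,dt\le C\big(r+L\,\mathcal N_{x,L}(r,T)^{1/2}\big).$$

For $t,t'\ge0$ we have $e^{-itH}\mathcal X(H)^2=K_{t'}^*K_{t+t'}$. By the Leibniz rule,
$$\|P[g,e^{-itH}\mathcal X(H)^2]P\|\le\|\mathcal X\|_\infty\big(b(t')+b(t+t')\big).$$
Averaging over $t'$ with density $\frac2Te^{-2t'/T}$ bounds the left side by $\|\mathcal X\|_\infty(1+e^{2t/T})\bar b$. Since $\eta\ge4/T$, formula (4) yields
$$\|P[g,F_\eta\mathcal X(H)^2]P\|\le3\|\mathcal X\|_\infty\bar b .$$

Finally, $\mathcal Y(\lambda)=(1-\mathcal X(\lambda)^2)/(\lambda-E)$ is smooth, and
$$F_\eta\big(1-\mathcal X(H)^2\big)=-i\eta(1-F_\eta)\mathcal Y(H).$$
By Lemma 5(b), the commutator of this operator with $g$ has norm at most $C\le Cr$. ∎

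### 2.3 A self-improving Combes–Thomas estimate

**Lemma 7.** Let $g$ be bounded and self-adjoint. Let $\ell>0$, $v\ge16$ and $a=e^{-v}/\ell$. Suppose that
$$\|B\|\le1,\qquad\|[g,B]\|\le\ell,\qquad\|e^{ag}Be^{-ag}\|\le8 .$$
Then $\|e^{a'g}Be^{-a'g}\|\le2$ for $a'=(1-8/v)a$.

*Proof.* The function $\Phi(w)=e^{wg}Be^{-wg}$ is entire. The norms of $\Phi(w)$ and $\Phi'(w)$ depend only on $\operatorname{Re}w$. By the three lines theorem, $\|\Phi\|\le8$ on the strip $0\le\operatorname{Re}w\le a$.

This strip contains the disc of radius $8a/v$ about $a'$. Cauchy's estimate gives $\|\Phi'(a')\|\le v/a=\ell Y$, where $Y=ve^v$. Also $\|\Phi'(0)\|\le\ell$. The three lines theorem applied to $\Phi'$ gives $\|\Phi'(\sigma a')\|\le\ell Y^\sigma$ for $0\le\sigma\le1$. Therefore
$$\|\Phi(a')-B\|\le a\ell\int_0^1Y^\sigma\, d\sigma\le\frac{a\ell Y}{\log Y}=\frac v{v+\log v}\le1 .\qquad∎$$

**Proposition 8.** Let $\ell\ge1/c_0$, $\log\tau\ge12$ and $a_*=\ell^{-1}e^{-17\sqrt{\log\tau}}$. Suppose that $a_*L\ge100\log\tau$ and
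$$\|[\rho,PF_\eta P]\|\le\ell\qquad\text{for all }\eta\in[1/\tau,1].$$
Then, with $g=\min(\rho,L/4)$, there is $a\ge a_*$ such that $\|e^{ag}F_{1/\tau}e^{-ag}\|\le4$.

*Proof.* Let $n=\lceil8\log\tau\rceil$ and $w=L/(4n)$. For $0\le k\le n$ put
$$\eta_k=\tau^{-k/n},\qquad r_k=L/2-kw,\qquad g_k=\min(\rho,r_k),\qquad P_k=\mathbf 1_{\{\rho<r_k\}}.$$
Define $a_k=e^{-v_k}/\ell$ by $v_0=16$ and $a_{k+1}=(1-8/v_k)a_k$. Then $v_k\le v_{k+1}\le v_k+16/v_k$, so $v_{k+1}^2\le v_k^2+33$. Thus
$$v_n^2\le256+33n\le289\log\tau .$$
Consequently $a_k\ge a_*$ and $a_kw\ge\log8$ for all $k\le n$.

Write $\|B\|_{(k)}=\|e^{a_kg_k}Be^{-a_kg_k}\|$, which is a submultiplicative norm. We prove $\|F_{\eta_k}\|_{(k)}\le4$ by induction. The case $k=0$ is Lemma 5(a), and the case $k=n$ is the proposition.

Assume the bound for some $k<n$. Put $F=F_{\eta_{k+1}}$ and $\epsilon=1-\eta_{k+1}/\eta_k\le1/8$. The resolvent identity gives
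$$F=(1-\epsilon)\sum_{j\ge0}\epsilon^jF_{\eta_k}^{\,j+1},\qquad\text{so}\qquad\|F\|_{(k)}\le8 .$$
Now decompose
$$F=F(1-P_{k+1})+P_kFP_{k+1}+(1-P_k)FP_{k+1}.$$

*First term.* The weight $g_{k+1}$ takes its maximum value wherever $P_{k+1}=0$. So $\|F(1-P_{k+1})\|_{(k+1)}\le\|F\|\le1$.

*Second term.* We have $g_{k+1}\le g_k$, with equality wherever $P_{k+1}=1$. Lemma 7 applies to $B=P_kFP_k$ and $g_k$, because $[g_k,B]=P_k[\rho,PFP]P_k$. Hence
$$\|P_kFP_{k+1}\|_{(k+1)}\le\|e^{a_{k+1}g_k}Be^{-a_{k+1}g_k}\|\le2 .$$

*Third term.* Since $a_{k+1}\le a_k$,
$$\begin{aligned}\|(1-P_k)FP_{k+1}\|_{(k+1)}&=\|(1-P_k)Fe^{a_{k+1}(r_{k+1}-\rho)}P_{k+1}\|\\&\le\|(1-P_k)Fe^{a_k(r_{k+1}-\rho)}P_{k+1}\|\\&\le e^{-a_kw}\|F\|_{(k)}\le1 .\end{aligned}$$

The three bounds add up to 4. ∎

### 2.4 Proof of Theorem 4

Apply Lemma 6 with $r=L/\Omega$. It gives the commutator hypothesis of Proposition 8 with $\ell=C_1L/\Omega$, where we may take $C_1\ge1/c_0$. Then
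$$a_*L=C_1^{-1}e^{3\sqrt{\log\tau}}, \tag{6}$$
so the proposition applies when $\tau$ is large. Let $a\ge a_*$ be the exponent it provides.

Put $\eta=1/\tau$ and $z=E+i\eta$. Let $f$ be a unit vector supported in $\Lambda_{L/3}(x)$, and let $\psi_j=F_\eta^jf$. Since $\rho\le L/6$ on the support of $f$,
$$\|\mathbf 1_{\{\rho\ge L/4\}}\psi_j\|\le4^je^{-aL/12}.$$
For $j\ge1$ we have $(H-z)\psi_j=-i\eta\psi_{j-1}$. By Lemma 5(c), the vectors $e_j=[H,\varphi]\psi_j$ therefore satisfy $\|e_j\|\le C4^je^{-aL/12}$. By (1),
$$(H_{x,L}-z)\varphi\psi_j=-i\eta\varphi\psi_{j-1}+e_j. \tag{7}$$

The resolvents of $H_{x,L}$ at $z$ and at $E$ have norm at most $\tau/2$. Thus (7) gives $\|\varphi\psi_j\|\le\frac12\|\varphi\psi_{j-1}\|+\frac\tau2\|e_j\|$, and hence
$$\|\varphi\psi_J\|\le2^{-J}+\tau\sum_{j=1}^J\|e_j\| .$$
Summing (7) over $1\le j\le J$ also gives
$$(H_{x,L}-E)\,\varphi\sum_{j=1}^J\psi_j=i\eta(\varphi\psi_J-f)+\sum_{j=1}^Je_j .$$
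Apply $\Gamma_{x,L}(H_{x,L}-E)^{-1}$. The left side vanishes because $\Gamma_{x,L}\varphi=0$. We obtain
$$\|\Gamma_{x,L}(H_{x,L}-E)^{-1}f\|\le C\tau^2\big(2^{-J}+4^Je^{-aL/12}\big).$$
Choose $J$ with $8^J\le e^{aL/12}<8^{J+1}$. The right side is then at most $C\tau^2e^{-aL/36}$. By (6), this is at most $\exp(-e^{\sqrt{\log\tau}})$ for large $\tau$. ∎

## 3. Proof of Theorem 1

Since (S) fails, there are $\theta,q>0$ with the following property. For every large scale $L$ there is a centre $x$ such that $\Lambda_L(x)$ fails to be $(\theta,E)$-suitable with probability at least $2q$.

Take $\tau=AL^{d/s}$, with $A$ so large that $Q(2/A)^s\le q$. By (W), there is an event of probability at least $q$ on which this box is not suitable and $\operatorname{dist}(E,\sigma(H_{x,L}))\ge2/\tau$.

For large $L$ we have $\tau\ge\tau_0$, $L\ge\Omega$ and $\exp(-e^{\sqrt{\log\tau}})\le L^{-\theta}$. On this event, Theorem 4 therefore forces $\mathcal N_{x,L}(L/\Omega,T)>\Omega^{-2}$ for all $T\ge4\tau$. Hence
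$$\mathbb P\Big\{\sum_{|u-x|\le L}\mathcal M_u(p,\mathcal X,T)\ge L^p\,\Omega^{-p-2}\Big\}\ge q\qquad(T\ge4\tau). \tag{8}$$

Given a large $T$, let $L$ be the largest scale not exceeding $(T/(4A))^{\kappa/d}$. Then $L\asymp T^{\kappa/d}$. Since $\kappa\le s$, we have $T\ge4\tau$ and $\Omega\le e^{20\sqrt{\log T}}$.

The sum in (8) has at most $(3L)^d$ terms. Taking expectations, with $\kappa=s$, proves (2).

On the event in (8), some term is at least $3^{-d}L^{p-d}\Omega^{-p-2}$. By the union bound, some fixed $u$ has this property with probability at least $q(3L)^{-d}$. This proves (3). ∎

## 4. Proof of Theorem 3

We build a chain that is reflectionless at $E=0$, as in the random polymer models of [JSS], and attach resonators that slow the particle down. We then fold the chain into $\mathbb Z^d$.

### 4.1 The model

Take independent random variables $\phi_n,\varepsilon_n$ for $n\in\mathbb Z$. Each $\phi_n$ is uniform on $(0,2\pi)$. Each $\varepsilon_n\in(0,1]$ has distribution function
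$$\mu(r)=\frac{r^s}{\log^2(e/r)}\quad(0<r\le1),\qquad\mu(r)=1\quad(r\ge1).$$
Integration by parts gives $\mathbb E\,\varepsilon_n^{-s}=1+s$. Fix
$$C_0=\sup_{|k|\le1}\frac1{2\pi}\int_0^{2\pi}|1-ke^{i\phi}|^{-1/2}d\phi<\infty,\qquad\lambda=48C_0^2 .$$

Write vectors in $\ell^2(\mathbb Z;\mathbb C^3)$ as $(a_n,b_n,c_n)_n$. Let $h=h_0+\bigoplus_nV_n$, where $h_0$ couples $b_n$ and $a_{n+1}$ with amplitude 1, and
$$V_n=\frac1{\sin\phi_n}\begin{pmatrix}\cos\phi_n&1&0\\1&\cos\phi_n&0\\0&0&0\end{pmatrix}+\begin{pmatrix}\lambda&0&\sqrt{\lambda\varepsilon_n}\\0&0&0\\\sqrt{\lambda\varepsilon_n}&0&\varepsilon_n\end{pmatrix}. \tag{9}$$

Peano's construction gives a bijection $\gamma:\mathbb Z\to\mathbb Z^d$ with nearest-neighbour steps such that
$$|\gamma(n)-\gamma(n')|\le6|n-n'|^{1/d}. \tag{10}$$
We recall it. Start from a single point $\gamma_0$. Suppose $\gamma_k$ runs through a cube of side $3^k$, from its lowest corner to the opposite one. Cut a cube of side $3^{k+1}$ into subcubes indexed by $j\in\{0,1,2\}^d$, and visit these in back-and-forth (boustrophedon) order. Traverse subcube $j$ by $\gamma_k$, reflected in each coordinate $i$ for which $\sum_{l\ne i}j_l$ is odd. Consecutive copies join at neighbouring sites and form $\gamma_{k+1}$.

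The central subcube carries a copy of $\gamma_k$. After isometries the paths are therefore nested, and their union is $\gamma$. For each $k$, this path exhausts adjacent cubes of side $3^k$ one after another. So $|n-n'|\le3^{kd}$ implies $|\gamma(n)-\gamma(n')|\le2\cdot3^k$, which gives (10).

Let $H$ be $h$ transported to $\mathbb Z^d$ by $\gamma$. Its compression $H_{x,L}$ is unitarily equivalent to the compression $h_S$, where $S=\gamma^{-1}(\Lambda_L(x))$.

Below, $z=E+i\eta$ with $0<\eta\le1$, and $G(z)=(h-z)^{-1}$. We write $\chi_n$ for the projection onto cell $n$.

### 4.2 The Wegner estimate

We use Lloyd's averaging method [Ll]. The first matrix in (9) equals $\xi_n\Pi_+-\xi_n^{-1}\Pi_-$. Here $\Pi_\pm$ project onto $(1,\pm1,0)$, and $\xi_n=\cot(\phi_n/2)$ is a standard Cauchy variable.

For $\operatorname{Im}\xi_n<0$ this matrix has nonpositive imaginary part. So for finite $S$, the resolvent $(h_S-z)^{-1}$ is bounded and analytic in that half-plane. Its Cauchy average is its value at $\xi_n=-i$. Averaging one variable at a time gives
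$$\mathbb E_\phi\,(h_S-z)^{-1}=(\tilde h_S-z)^{-1},$$
where $\tilde h_S$ has $\operatorname{diag}(-i,-i,0)$ in place of the first matrix in (9).

The operator $\tilde h_S$ is a direct sum of uniformly bounded blocks on the coordinates $(b_{n-1},a_n,c_n)$, with coordinates outside $S$ omitted. By the Schur complement formula, the diagonal resolvent entries at $a_n$ and $b_n$ have modulus at most 1. The entry at $c_n$ is
$$(\varepsilon_n-z-\lambda\varepsilon_nk)^{-1},\qquad k=\Big(\lambda-i-z+\frac{\mathbf 1_S(n-1)}{i+z}\Big)^{-1}.$$
For $|E|\le1$ we have $\operatorname{Im}k\ge c>0$. The modulus of this entry is then at most
$$(\eta+c\lambda\varepsilon_n)^{-1}\le C\eta^{s-1}\varepsilon_n^{-s}.$$
Therefore
$$\mathbb E\operatorname{tr}\mathbf 1_{(E-\eta,E+\eta)}(h_S)\le2\eta\,\mathbb E\operatorname{Im}\operatorname{tr}(h_S-z)^{-1}\le C\eta^s|S| .$$
For $\eta>1$ the bound is trivial. This proves item 1.

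Put $\nu(z)=\mathbb E\operatorname{Im}\operatorname{tr}\chi_0G(z)\chi_0$. Letting $S\uparrow\mathbb Z$ and using strong resolvent convergence, we also get
$$\nu(z)\le C\eta^{s-1}\quad(|E|\le1),\qquad\nu(z)\le CE^{-2}\quad(|E|\text{ large}). \tag{11}$$
The second bound follows from $(\tilde h_S-z)^{-1}=-z^{-1}+O(|z|^{-2})$.

### 4.3 Transfer across a cell, and failure of (S)

Suppose that $(h-z)\psi=0$ at cell $n$. Eliminating $c_n$ produces an effective potential at $a_n$, namely
$$W_n=\frac{\lambda z}{z-\varepsilon_n},\qquad\operatorname{Im}W_n\le0 .$$
Put $f_n=b_{n-1}+(W_n-z)a_n$ and $g_n=a_{n+1}-zb_n$. The two remaining equations are
$$f_n\sin\phi_n+a_n\cos\phi_n+b_n=0,\qquad g_n\sin\phi_n+a_n+b_n\cos\phi_n=0 .$$
They are equivalent to
$$f_n\pm ia_n=e^{\mp i\phi_n}(g_n\mp ib_n). \tag{12}$$

This calculation also holds at $z=0$, where $W_n=0$. There it gives a real solution of $h\psi=0$ with $a_{n+1}^2+b_n^2=1$ for all $n$.

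View this solution on $\mathbb Z^d$. The hopping involves only the bounded components $a$ and $b$. So $H_{x,L}\chi_{x,L}\psi$ is supported in the boundary belt and has norm at most $CL^{(d-1)/2}$. Also $\|\chi_{x,L/3}\psi\|\ge1$ for large $L$. If $H_{x,L}$ is invertible, it follows that
$$\|\Gamma_{x,L}H_{x,L}^{-1}\chi_{x,L/3}\|=\|\chi_{x,L/3}H_{x,L}^{-1}\Gamma_{x,L}\|\ge cL^{-(d-1)/2}.$$
Hence no large box is $(d,0)$-suitable. This proves item 2.

### 4.4 Decay of the Green function

**Lemma 9.** For $n\neq0$,
$$\mathbb E\|\chi_nG(z)\chi_0\|_2^2\le C\eta^{-3}(2+|z|)\,e^{-|n|\mu(|z|)/2}.$$

*Proof.* The operator $h$ is real and its law is translation invariant, so it suffices to treat $n>0$. Let $\psi=G(z)\psi_0$, where $\psi_0$ is a unit vector in cell 0.

For $n\ge0$, let $h_{>n}$ be the compression to the cells beyond $n$, and let $\delta$ be the basis vector of the coordinate $a_{n+1}$. The restriction of $\psi$ to these cells is
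$$\psi_{>n}=-b_n(h_{>n}-z)^{-1}\delta. \tag{13}$$
So $a_{n+1}=-m_nb_n$, where $\operatorname{Im}m_n>0$ and $m_n$ depends only on the cells beyond $n$. Put $U_n=g_n-ib_n=-(m_n+z+i)b_n$. Then
$$|b_n|\le|U_n|,\qquad g_n+ib_n=\varrho_nU_n,\qquad\varrho_n=\frac{m_n+z-i}{m_n+z+i},\qquad|\varrho_n|<1 .$$

For $n\ge1$ let $w_n=z-W_n-(z+i)^{-1}$. The definitions give
$$U_{n-1}=-(z+i)(f_n+w_na_n)=-\frac{z+i}{2i}\Big[(w_n+i)(f_n+ia_n)-(w_n-i)(f_n-ia_n)\Big].$$
Set $A_n=\frac12(z+i)(w_n+i)$ and $B_n=\frac12(z+i)(w_n-i)$. These satisfy
$$|A_n|^2-|B_n|^2=|z+i|^2\operatorname{Im}w_n\ge1 .$$
By (12),
$$|U_n|=Z_n|U_{n-1}|,\qquad Z_n=|A_n-B_n\varrho_ne^{2i\phi_n}|^{-1}.$$

None of $A_n,B_n,\varrho_n$ depends on $\phi_n$. Averaging over $\phi_n$ gives $\mathbb E_{\phi_n}Z_n^2=(|A_n|^2-|B_n\varrho_n|^2)^{-1}\le1$. Together with the definition of $C_0$, this yields
$$\mathbb E_{\phi_n}Z_n^{1/2}\le\min\{1,\,C_0|A_n|^{-1/2}\}.$$

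Both $|z+i|$ and $|w_n+i|$ are at least 1, so
$$|W_n|\le|z+i|+|w_n+i|+1\le6|A_n| .$$
If $\varepsilon_n\le|z|$, then $|W_n|\ge\lambda/2$, and hence $|A_n|\ge4C_0^2$. Conditionally on the cells beyond $n$, the expectation of $Z_n^{1/2}$ is therefore at most $1-\mu(|z|)/2$.

The variable $Z_n$ depends only on cell $n$ and the cells beyond it. Integrating out cells $1,2,\dots,N$ in this order gives
$$\mathbb E(Z_1\cdots Z_N)^{1/2}\le e^{-N\mu(|z|)/2}.$$
Now $|U_0|\le(2+|z|)/\eta$, and (13) gives $\|\psi_{>N}\|\le|U_N|/\eta$. Also $\|\psi_{>N}\|\le1/\eta$. Thus
$$\|\psi_{>N}\|^2\le\eta^{-3/2}\|\psi_{>N}\|^{1/2}\le\eta^{-5/2}(2+|z|)^{1/2}(Z_1\cdots Z_N)^{1/2}.$$
Take $N=n-1$, take expectations, and sum over an orthonormal basis of cell 0. ∎

### 4.5 The moments

Let $\eta=1/T$. By Plancherel's theorem,
$$\mathsf P(n):=\frac2T\int_0^\infty e^{-2t/T}\,\mathbb E\|\chi_ne^{-ith}\chi_0\|_2^2\,dt=\frac\eta\pi\int_{\mathbb R}\mathbb E\|\chi_nG(E+i\eta)\chi_0\|_2^2\,dE .$$
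We have $\sum_n\mathsf P(n)=3$ and $\eta\sum_n\mathbb E\|\chi_nG(z)\chi_0\|_2^2=\nu(z)$.

Fix $0<\delta<1$ and $K>p/d$, and let $T$ be large. For dyadic $N\ge T^\delta$ put $E_N=N^{-(1-\delta)/s}$. We estimate $\sum_{N\le|n|<2N}\mathsf P(n)$ by splitting the energy integral into three regions.

*The region $|z|<E_N$.* It is empty unless $N<T^{s/(1-\delta)}$. By the Poisson formula and (11), it contributes at most
$$\frac1\pi\int_{-E_N}^{E_N}\nu(E+i\eta)\,dE\le2E_N\,\nu\big(i(E_N+\eta)\big)\le CE_N^s=CN^{-1+\delta}.$$

*The region $|E|>N^K$.* By (11), it contributes $O(N^{-K})$.

*The remaining region.* By Lemma 9, it contributes at most $CN^{2K+1}T^2e^{-N\mu(E_N)/2}$. This is $O(N^{-K})$, because $T\le N^{1/\delta}$ and $N\mu(E_N)=N^\delta/\log^2(e/E_N)$.

Summing over dyadic $N$, we find
$$\sum_n\langle n\rangle^{p/d}\,\mathsf P(n)\le CT^{\delta p/d}+C\sum_{\substack{N\text{ dyadic}\\1\le N<T^{s/(1-\delta)}}}N^{p/d-1+\delta}.$$
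Since $\delta$ is arbitrary, the left side is at most $T^{s(p-d)_+/d+o(1)}$.

It remains to insert $\mathcal X$. Since $\|h_0\|=1$, the Dyson expansion in $h_0$ gives
$$\|\chi_ne^{-ith}\chi_{n'}\|\le\min\Big\{1,\sum_{k\ge|n-n'|}\frac{|t|^k}{k!}\Big\}.$$
By Fourier inversion, $\|\chi_n\mathcal X(h)\chi_{n'}\|$ decays faster than any power of $|n-n'|$, uniformly in the randomness. By Schur's test, $\langle n\rangle^{p/(2d)}\mathcal X(h)\langle n\rangle^{-p/(2d)}$ is uniformly bounded.

Now $\mathcal X(h)$ commutes with $e^{-ith}$. Using (10) and the translation invariance of the law of $h$, we conclude that
$$\sup_u\mathbb E\,\mathcal M_u(p,\mathcal X,T)\le C\sum_n\langle n\rangle^{p/d}\,\mathsf P(n)\le T^{s(p-d)_+/d+o(1)}.$$
This proves item 3, and Theorem 3. ∎
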